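# Soliton trains and the empty core of the modulational instability region in the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a long-time asymptotic formula for localized perturbations of the monochromatic wave of the focusing nonlinear Schrödinger equation. It is uniform in the whole central zone $x=o(t)$ of the oscillation region. There the solution consists of a finite bound state and two receding trains of solitons of amplitude 2, whose positions and phases are determined. For an open dense set of data the bound state is absent, and the solution tends to zero at every fixed $x$.

**1.** A localized disturbance of the monochromatic wave $e^{2it}$ of the nonlinear Schrödinger equation
$$iu_t+u_{xx}+2|u|^2u=0 \tag{1}$$
typically fills the wedge $|x|<4\sqrt2\,t$ with oscillations. Bikbaev and Kudashev [1] described them by a self-similar solution of the Whitham equations (see also [2]). They observed that the wave degenerates into a soliton as $x/t\to0$, and they left the rigorous analysis open.

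Biondini and Mantzavinos [3] proved the asymptotics along the rays $x/t=\mathrm{const}\neq0,\pm4\sqrt2$, for data without discrete spectrum. One pair of eigenvalues was added in [4], and the edges $x/t=\pm4\sqrt2$ were treated in [5]. The peaks of the elliptic formula were shown in [6] to approach solitons. These works give no error estimate at the centre of the wedge, where the elliptic curve degenerates. In particular they do not determine $u(x,t)$ at a fixed $x$ as $t\to\infty$.

The aim of this paper is to prove an asymptotic formula in the whole zone $x=o(t)$. We allow arbitrary eigenvalues off the imaginary axis and arbitrary real spectral singularities. Two effects appear that the Whitham solution does not show. A gap of width $\frac32\log t+O(1)$ opens between two trains of solitons. Inside the gap, each zero of the reflection coefficient in the unstable band leaves a standing soliton, although it is not an eigenvalue.

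Solitons generated by an end of the continuous spectrum go back to Khruslov and Kotlyarov [7]. Laguerre polynomials were used to describe them at the leading edge of a shock wave by Bertola and Minakov [8] for the modified KdV equation, and by Kotlyarov and Minakov [9] for (1). We borrow that idea. We also use nonlinear steepest descent [10] in its $\bar\partial$ form [11], normalization of the wave function at a point [12], and the matrix of orthogonal polynomials of [13]. A Poisson–Jensen inequality replaces the usual local analysis at the stationary point.

**2.** Let $u$ be a classical solution of (1) with $u,u_x,u_{xx}$ bounded on each strip $0\le t\le T$ (see [14] for global existence). Let $u_0=u(\cdot,0)$ satisfy, for some $a>0$,
$$u_0(\pm\infty)=q_\pm,\qquad |q_\pm|=1,\qquad |u_0'(x)|\le Ce^{-a|x|}. \tag{2}$$
The Lax pair of (1) is
$$\psi_x=(ik\sigma_3+Q)\psi,\quad \psi_t=\big(i(|u|^2-2k^2)\sigma_3-2kQ+i\sigma_3Q_x\big)\psi,\quad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}. \tag{3}$$
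Put $\lambda^2=k^2+1$. At $t=0$, let $f(k)$ and $g(k)$ be the values at $x=0$ of the Jost solutions with the respective asymptotics
$$e^{i\lambda x}\big(1,\ i(\lambda-k)/q_+\big)^T\quad(x\to+\infty),\qquad e^{-i\lambda x}\big(i(\lambda-k)q_-,\ 1\big)^T\quad(x\to-\infty).$$
Unless stated otherwise we take the branch $\lambda\sim k$, cut along $[-i,i]$.

We use the standard consequences of (2) and the Volterra equations (cf. [3]). The vectors $f,g$ are nonzero and holomorphic on the part $\operatorname{Im}\lambda>-a/2$ of the curve $\lambda^2=k^2+1$, branch points included. Also $[f,g]=I+O(1/k)$ as $k\to\infty$ with $\operatorname{Im}k\ge-a/4$.

Taking $f$ from the left of the imaginary axis and $g$ from the right, set
$$W(iy)=\det[f(iy-0),\,g(iy+0)],\qquad y\ge0. \tag{4}$$
For $y>1$ the zeros of $W$ are eigenvalues. For $y<1$ they are zeros of the reflection coefficient. Our only spectral assumption is

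**(A)** $W(i)\ne0$, and the zeros of $W(iy)$ with $y>0$ are simple.

It holds for an open dense set of data (Section 6). A zero at $y=0$ is allowed. By analyticity there are finitely many zeros $i\eta_1,\dots,i\eta_N$ with $\eta_j>0$, where $N\ge0$. Put
$$b(k)=\frac{k-i}{k+i},\qquad B_0(k)=\prod_{j=1}^N\frac{k-i\eta_j}{k+i\eta_j},\qquad L(y)=\log\frac{W(iy)}{B_0(iy)},$$
with $L$ continuous for $y>0$ and $L(\infty)=0$. For $\operatorname{Im}k>0$ let
$$J(k)=\frac1{2\pi i}\int_{\mathbb R}\frac{\operatorname{sgn}s\,\log\big(1+(\lambda(s)-s)^2\big)}{s-k}\,ds+\frac i\pi\int_0^\infty\frac{y\operatorname{Re}L(y)+k\operatorname{Im}L(y)}{y^2+k^2}\,dy. \tag{5}$$
Set $\alpha=e^{J}$ in the left quadrant and $\beta=e^{-J}$ in the right quadrant. Their boundary values define nonzero constants $c_j$ and $A_\pm$ by
$$(\alpha f+c_j\beta g)(i\eta_j)=0,\qquad A_+=\frac{2e^{3\pi i/4}}{\pi q_+}\,\alpha(i)^2,\qquad A_-=\frac{2e^{3\pi i/4}}{\pi q_-}\,\overline{\beta(i)}^{\,2}. \tag{6}$$

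We recall the dressing construction [15]. Given $\tau_j\in\mathbb C\cup\{\infty\}$, there is a unique rational matrix $P=I+P_1/k+\dots$ that is holomorphic for $\operatorname{Im}k\ge0$, unitary on $\mathbb R$, and satisfies $\det P=B_0$ and $\ker P(i\eta_j)=\mathbb C(1,\tau_j)^T$. It is a product of factors $I-2i\eta_j\mathsf p_j/(k+i\eta_j)$ with orthogonal projectors $\mathsf p_j$. The function $U(\tau_1,\dots,\tau_N)=-2i(P_1)_{12}$ is smooth on a product of Riemann spheres, hence Lipschitz in the chordal metric. For one point, $U=-4\eta\bar\tau/(1+|\tau|^2)$. The function
$$v(x,t)=U\big(c_1e^{2\eta_1x-4i\eta_1^2t},\dots,c_Ne^{2\eta_Nx-4i\eta_N^2t}\big) \tag{7}$$
is a bound state of $N$ standing solitons on zero background. If $N=0$, then $v=0$.

We also need a function $H$ that does not depend on the data. Let $d\mu=(2\pi)^{-1}\sqrt{(4-s)/s}\,ds$ on $[0,4]$. For small real $\nu,\xi$ consider
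$$\varphi(z)=\Big(1+\frac{i\xi}4\Big)z-\frac i2z^2+\frac\nu4\big(\Lambda(z)-\Lambda(0)\big), \tag{8}$$
$$\Lambda(z)=\int\log\Big[\frac{\varphi(z)-\varphi(z_s)}{z-z_s}\Big(1+\frac{z-\bar z_s}{2i}\Big)\Big]d\mu(s),\qquad \varphi(z_s)=\frac{\nu s}8 .$$
The unknown $\varphi$ is holomorphic in $|z|<1/10$, with $\varphi(0)=0$ and $|\varphi-z|\le1/100$. By the maximum principle, the divided difference above is within $2/5$ of 1 whenever $|z_s|\le1/20$. With Rouché's theorem this shows that $z_s$ exists, is unique and is $O(\nu)$. It also shows that $\Lambda$ is bounded and Lipschitz in $\varphi$ in the supremum norm.

Thus the right side of (8) is a contraction, and its fixed point is real-analytic in $(\nu,\xi)$. Define $H(\nu,\xi)=\Lambda(0)$. At $\nu=\xi=0$ we have $\Lambda=2\log(1-iz/2)$, and one iteration gives
$$H(\nu,\xi)=\tfrac i4(\xi-\nu)+O(\nu^2+\xi^2). \tag{9}$$
Finally, let $h_n=n!\,\Gamma(n+\frac32)$, and for $\pm x\ge0$ put
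$$S_n=2|x|-4it-\big(2n+\tfrac32\big)\log(16t)+\log\big((-1)^nA_\pm h_n\big)-2nH\Big(\frac nt,\frac{|x|}t\Big). \tag{10}$$

**Theorem.** *Assume (2) and (A), and let $0<\gamma<\eta:=\min(1,\eta_1,\dots,\eta_N)$. There are $C,\varepsilon_0>0$ such that, whenever $\varepsilon:=\sqrt{(1+|x|)/t}\le\varepsilon_0$,*
$$\Big|u(x,t)-v(x,t)-\sum_{0\le n\le|x|+1}\frac{2e^{-i\operatorname{Im}S_n}}{\cosh\operatorname{Re}S_n}\Big|\le C\varepsilon^\gamma . \tag{11}$$

By (9), the centres $x_n^\pm$ of the solitons in the two trains satisfy
$$|x_n^\pm|=\big(n+\tfrac34\big)\log(16t)-\tfrac12\log\big(|A_\pm|h_n\big)+O(n\varepsilon^4).$$
Since $\alpha\beta W=B_0$ at $k=i$ (see (12)), the gap between the trains has width
$$x_0^+-x_0^-=\tfrac32\log(16t)+\log\big(\sqrt\pi\,|W(i)/B_0(i)|\big).$$
In particular, $u-v\to0$ uniformly for $|x|\le c\log t$, for every $c<3/4$.

**3.** We begin the proof with two lemmas. Let $\Phi(x,t,k)$ be the fundamental matrix of (3) with $\Phi(0,0,k)=I$, and let $\theta=kx-2k^2t$. The matrix $\Phi$ is entire of order at most 2 in $k$, has determinant 1, and is unitary for real $k$. Matrix norms are operator norms.

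**Lemma 1.** *For fixed $x,t$, the matrix $\Phi[f,g]e^{-i\theta\sigma_3}$ is bounded for $\operatorname{Im}k\ge0$, $|k|\ge2$. At $k=iy$, $y\to\infty$, it is $I+O(1/y)$, and its entries $12$ and $21$ are $u/(2y)+O(y^{-2})$ and $\bar u/(2y)+O(y^{-2})$.*

*Proof.* Let $\psi=\Phi f$ and $\operatorname{Im}k\ge y_0$, with $y_0$ large. At $t=0$ we have $\psi\to0$ as $x\to+\infty$. This persists, because the second equation in (3) has bounded coefficients. Since
$$(|\psi_2|^2-|\psi_1|^2)_x\ge2(\operatorname{Im}k-|u|)|\psi|^2>0,$$
the ratio $p=\psi_2/\psi_1$ satisfies $|p|<1$. The equation $p_x=-2ikp-\bar u-up^2$ therefore gives
$$p(x)=\int_0^\infty e^{2iks}(\bar u+up^2)(x+s)\,ds .$$
Differentiating this identity twice shows that $p_x,p_{xx}$ are bounded uniformly in $k$, if $y_0$ is large. The differential equation and its derivative then give $p,p_x=O(1/k)$, and hence $p=i\bar u/(2k)+O(k^{-2})$.

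By (3), $(\log\psi_1)_x=ik+O(1/k)$ and $(\log\psi_1)_t=-2ik^2+O(1/k)$. So $\psi_1e^{-i\theta}=1+O(1/k)$. The vector $\psi e^{-i\theta}$ is also bounded on $\mathbb R$, and the Phragmén–Lindelöf theorem bounds it in the half-strips $0\le\operatorname{Im}k\le y_0$, $|\operatorname{Re}k|\ge2$. The second column is treated in the same way. ∎

**Lemma 2.** *Let $E$ be a $2\times2$ matrix, holomorphic for $\operatorname{Im}k>0$ and continuous up to $\mathbb R\setminus\{0\}$. Suppose that $\det E=1$, that $\|E\|\le C(1+|k|^{-K})$ for some $K$, and that $E(iy)=I+o(y^{-1/2})$. Then*
$$\limsup_{y\to\infty}\ y\,\big|E_{12}(iy)+\overline{E_{21}(iy)}\big|\le\frac2\pi\int_{\mathbb R}\log\|E(s)\|\,ds .$$

*Proof.* The function $\log\|E\|\ge0$ is subharmonic. It is bounded by its Poisson integral, since $(k/(k+i))^KE$ is bounded and $k/(k+i)$ is outer. Hence $\log\|E(iy)\|\le(\pi y)^{-1}\int\log\|E\|$.

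Write $E(iy)=I+\Delta$. Then $E^\dagger E=I+\Delta+\Delta^\dagger+o(1/y)$ and $\operatorname{tr}\Delta=-\det\Delta=o(1/y)$. Therefore $2\log\|E(iy)\|\ge|\Delta_{12}+\overline{\Delta_{21}}|-o(1/y)$. ∎

We shall construct $E$ so that it is unitary on $\mathbb R$ outside a short interval. The functions $\alpha,\beta$ provide the normalization. For real $k$ the length of a Jost solution is constant in $x$, so $|f|^2=|g|^2=1+(\lambda-k)^2$. The Plemelj formulas applied to (5) give
$$|\alpha f|=1\ \text{ on }\mathbb R_-,\qquad|\beta g|=1\ \text{ on }\mathbb R_+,\qquad\alpha\beta W=B_0\ \text{ on }i\mathbb R_+ . \tag{12}$$

At infinity $J=O(|k|^{-1}\log|k|)$. Near $k=i$, the functions $\alpha,\beta$ are Hölder continuous with exponent $1/2$, because $L$ is. Near $y=0$, $L$ is an integer multiple of $\log y$ plus a smooth function. So near $k=0$, $J$ is an imaginary multiple of $\log^2k$ plus $O(|\log k|)$. Hence $\alpha^{\pm1}$ and $\beta^{\pm1}$ grow at most like a power of $1/|k|$.

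**4.** From now on $x\ge0$ and $\varepsilon$ is small. The constants depend only on $u_0$ and $\gamma$. In this section we remove the branch point $k=i$. Put
$$\kappa_j=-e^{S_j}/B_0(i)\quad(0\le j\le x+1),\qquad 1/\kappa_{-1}=0 .$$
By (9) and (10),
$$|\kappa_0|=\mathrm{const}\cdot t^{-3/2}e^{2x},\qquad \Big|\frac{\kappa_{j}}{\kappa_{j-1}}\Big|=\frac{j(j+\frac12)}{(16t)^2}\big(1+O(\varepsilon^2)\big)\le\varepsilon^4 . \tag{13}$$
Let $n$ be the least index with $|\kappa_n|\le1$. By (13) it exists, and
$$n\le1+\frac{x}{2\log(1/\varepsilon)},\qquad c\,\frac{(n+1)^2}{t^2}\le|\kappa_n|\le1 . \tag{14}$$
Take $\varphi$ from (8) with $\nu=n/t$ and $\xi=x/t$. Set $z=k-i$ and $\zeta=8t\varphi(z)$.

Fix a small $\rho>0$. In the disc $|z|\le7\rho$ the map $\varphi$ is close to the identity. Let $\Sigma_\pm$ be the arcs in this disc on which $\pm\zeta\ge0$. Continue $f$ from the left quadrant, and $g$ from the right quadrant, into this disc and into the strip $|\operatorname{Re}k|\le\rho/2$. Then $f$ has the cut $\Sigma_+$ and $g$ has the cut $\Sigma_-$.

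By (A), for small $\rho$ the function $W=\det[f,g]$ has no zeros in this set with $\operatorname{Im}k\ge0$, except the $i\eta_j$ and possibly 0. None of these lies in the disc. So $\alpha,\beta$ continue by means of $\alpha\beta W=B_0$. Put $F=[\alpha f,\beta g]$, so that $\det F=B_0$.

Let $\uparrow,\downarrow$ denote boundary values from above and below, and let $e_{12},e_{21}$ be the matrix units. On each cut only one column jumps, and the determinant does not. Therefore
$$F_\uparrow=F_\downarrow(I+we_{21})\ \text{ on }\Sigma_+,\qquad F_\uparrow=F_\downarrow(I+\tilde we_{12})\ \text{ on }\Sigma_-,$$
with $\tilde w=O(|z|^{1/2})$. Evaluating the Wronskian at $x=+\infty$ gives $\det[f_\downarrow,f_\uparrow]=2i\lambda_\uparrow/q_+$. Hence
$$w=\frac{2i\lambda_\uparrow\alpha_\uparrow\alpha_\downarrow}{q_+B_0}=w_0z^{1/2}\big(1+O(|z|^{1/2})\big),\qquad w_0=\frac{\sqrt2\,\pi A_+}{B_0(i)} . \tag{15}$$

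Equation (8) says exactly that $\zeta-2i\theta=2x-4it+2n(\Lambda-H)$. Define $d_0$ by $d_0^2=16it\kappa_n/h_n$, and let $d=d_0(16it)^ne^{n\Lambda(z)}$. Then (10) gives
$$d^2=\frac{w_0}{2\pi i\sqrt{8t}}\,e^{\zeta-2i\theta}. \tag{16}$$
On the annulus $\mathcal A=\{\rho\le|z|\le2\rho\}$, the definition of $\Lambda$ gives $d=d_0\Pi/B$, where
$$\Pi=\zeta^n\exp\Big(n\!\int\!\log\Big(1-\frac{ns}\zeta\Big)d\mu\Big),\qquad B=b^n\exp\Big(n\!\int\!\log\frac{1-z_s/(k-i)}{1-\bar z_s/(k+i)}\,d\mu\Big). \tag{17}$$
For $\operatorname{Im}k\ge0$ and $|z|\ge\rho$, the function $B$ is holomorphic, $B(\infty)=1$, and $\big|\log|B|\big|\le Cn\operatorname{Im}k$. On $\mathcal A$ we have $4\rho t\le|\zeta|\le23\rho t$.

**Lemma 3.** *There is a matrix $X$ with $\det X=1$ such that $Fe^{-i\theta\sigma_3}X$ is holomorphic for $|z|\le2\rho$ and, on $\mathcal A$,*
$$X=B^{\sigma_3}\Big[I+\frac{2i}{\varphi}\big(\kappa_ne_{21}+\kappa_{n-1}^{-1}e_{12}\big)+O(\varepsilon)\Big]. \tag{18}$$

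*Proof.* We first remove the jump on $\Sigma_+$. Regard $m=we^{-2i\theta}/(2\pi i\,d^2)$ as a function of $s=\zeta\in[0,32\rho t]$, and put $m=0$ for larger $s$. By (15) and (16),
$$m(s)=s^{1/2}e^{-s}(1+\omega(s)),\qquad|\omega(s)|\le C\min\big(1,\ \varepsilon+\sqrt{s/t}\big).$$

Let $\ell_j$ be the monic Laguerre polynomials for the weight $s^{1/2}e^{-s}$, and let $\|\cdot\|$ be the corresponding $L^2$ norm. Then $\|\ell_j\|^2=h_j$, and the Jacobi matrix has entries $2j+\frac32$ and $\sqrt{j(j+1/2)}$ [16]. So polynomials $p$ of degree at most $n$ satisfy $\|s^{1/2}p\|^2\le C(n+1)\|p\|^2$, and hence $\|\omega p\|\le C\varepsilon\|p\|$.

The Gram matrix of $m$ in the orthonormal Laguerre basis is thus $I+O(\varepsilon)$ in operator norm. Consequently the monic orthogonal polynomials $\pi_j$ of the complex weight $m$ exist for $j\le n$, and
$$\|\pi_j-\ell_j\|\le C\varepsilon h_j^{1/2},\qquad\hat h_j:=\int\pi_j^2m\,ds=h_j(1+O(\varepsilon)). \tag{19}$$
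Put
$$Y=\begin{pmatrix}\pi_n&\pi_{n-1}/\hat h_{n-1}\\T_n&T_{n-1}/\hat h_{n-1}\end{pmatrix},\qquad T_j(\zeta)=\int\frac{\pi_j(s)m(s)}{\zeta-s}\,ds .$$
For $n=0$ the second column is $(0,1)^T$. Then $Y_\uparrow=(I-2\pi i\,m\,e_{21})Y_\downarrow$ and $\det Y=1$. It follows that $Fe^{-i\theta\sigma_3}d^{-\sigma_3}Y$ has no jump on $\Sigma_+$ for $|z|\le2\rho$.

Next we estimate $Y$. The zeros of the $\ell_j$ interlace and lie in $[0,C(n+1)]$. So for $|\zeta|\ge\rho t$ we have $\ell_{j-1}/\ell_j=\zeta^{-1}(1+O(\varepsilon^2))$, and the same ratio of orthonormal polynomials is $O(\varepsilon^2)$. Expanding $\pi_j-\ell_j$ in orthonormal polynomials and using (19) gives $\pi_j=\ell_j(1+O(\varepsilon))$ there.

By the Laguerre equation, $y=\ell_n'/\ell_n=O(n/\zeta)$ satisfies
$$y^2-y+n/\zeta=-y'-3y/(2\zeta)=O(n/\zeta^2).$$
The small root of the left side is $\frac12(1-\sqrt{1-4n/\zeta})=\Pi'/\Pi$. Integrating from infinity gives $\ell_n=\Pi(1+O(\varepsilon^2))$.

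By orthogonality, $\pi_jT_j=\int\pi_j^2m\,(\zeta-s)^{-1}ds$. Let $k\in\mathcal A$. For $s\le2\rho t$ we use $(\zeta-s)^{-1}=\zeta^{-1}(1+O(s/t))$. For $|s|\ge2\rho t$ we have
$$|\pi_j(s)|^2/h_j\le C(2|s|)^{2j}/j!^2\le C\,64^ne^{|s|/2}.$$
This part of $\pi_j^2m/h_j$ is therefore exponentially small in $t$. It is also analytic where the ray crosses $\mathcal A$, so the ray can be bent away from $\zeta$. Thus $\pi_jT_j=h_j\zeta^{-1}(1+O(\varepsilon))$, uniformly up to the cut. Altogether, with relative error $O(\varepsilon)$ in each entry and with $1/h_{-1}=0$,
$$\Pi^{-\sigma_3}Y\simeq\begin{pmatrix}1&1/(h_{n-1}\zeta)\\h_n/\zeta&1\end{pmatrix}\quad\text{on }\mathcal A. \tag{20}$$

To remove the jump on $\Sigma_-$, take $X=d^{-\sigma_3}YZd_0^{\sigma_3}$. Here $Z(\infty)=I$ and, on $[-32\rho t,0]$,
$$Z_\downarrow=\Big[I+\tilde m\begin{pmatrix}Y_{21}Y_{22}&Y_{22}^2\\-Y_{21}^2&-Y_{21}Y_{22}\end{pmatrix}\Big]Z_\uparrow,\qquad \tilde m=\tilde we^{2i\theta}d^2=O\big(t^{-1}|\zeta|^{1/2}|e^{\zeta}|\big).$$
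For $\operatorname{Re}\zeta\le0$, the Cauchy–Schwarz inequality gives $|T_j|^2\le Ch_j|\zeta|^{-1/2}$. Let $d_1^2=(n+1)/h_n$. The jump matrix of $d_1^{-\sigma_3}Zd_1^{\sigma_3}$ is then $I+O\big((n+1)t^{-1}e^{-|\zeta|/2}\big)$, which is close to $I$ in $L^1\cap L^\infty$.

The Neumann series for this small-norm problem [10] gives a solution of determinant 1. It equals $I$ plus the Cauchy integral of a density with $L^1$ norm $O((n+1)/t)$. It is bounded at $\zeta=0$, where the jump is Hölder continuous and equals $I$. On $\mathcal A$ the jump is analytic and exponentially small, so bending the contour as before gives
$$d_1^{-\sigma_3}Zd_1^{\sigma_3}=I+O\big((n+1)/t^2\big)\quad\text{on }\mathcal A.$$
By (14), $|d_0/d_1|^{\pm2}\le Ct/(n+1)$. Hence $d_0^{-\sigma_3}Zd_0^{\sigma_3}=I+O(1/t)$ on $\mathcal A$.

Now $Fe^{-i\theta\sigma_3}X$ has no jumps and is bounded at $i$, so it is holomorphic. Formula (18) follows from (20), because $d=d_0\Pi/B$, $d_0^2h_n=16it\kappa_n$ and $16it\,d_0^2h_{n-1}=\kappa_{n-1}(1+O(\varepsilon^2))$ for $n\ge1$. ∎

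Both $|\kappa_n|$ and $|\kappa_{n-1}|^{-1}$ are at most 1, and by (13) the smaller is at most $\varepsilon^2$. If $|\kappa_n|\ge|\kappa_{n-1}|^{-1}$, put
$$n_*=n,\qquad V=\Big(I-\frac{2i\kappa_n}\varphi e_{21}\Big)\operatorname{diag}(b,1),\qquad D=B^{\sigma_3}\operatorname{diag}(b,1).$$
Otherwise put
$$n_*=n-1,\qquad V=\Big(I-\frac{2i}{\kappa_{n-1}\varphi}e_{12}\Big)\operatorname{diag}(1,b),\qquad D=B^{\sigma_3}\operatorname{diag}(1,b).$$
In both cases $V$ is holomorphic at $i$. So $G_{\rm in}=Fe^{-i\theta\sigma_3}XV$ is holomorphic for $|z|\le2\rho$ and has determinant $bB_0$. Since $\varphi'(0)=1+O(\varepsilon^2)$,
$$G_{\rm in}=Fe^{-i\theta\sigma_3}D\,(I+O(\varepsilon))\ \text{ on }\mathcal A,\qquad\ker G_{\rm in}(i)=\mathbb C\big(1,\ \kappa_{n_*}(1+O(\varepsilon^2))\big)^T. \tag{21}$$

**5.** We now extend $G_{\rm in}$ to the upper half-plane. Write $k=k_1+ik_2$. Fix $\gamma'\in(\gamma,1)$ and put $r=\varepsilon^{\gamma'}$. Then
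$$tr^2\ge\varepsilon^{-2(1-\gamma')},\qquad tr\ge(1+x)/\varepsilon. \tag{22}$$

Let $\chi_0$ be a smooth function equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Let $\tau$ be smooth and compactly supported, with $\tau(y)=y$ near 0. For a large integer $M$ put
$$\chi(k)=\sum_{j=0}^M\chi_0^{(j)}(k_1/r)\,\frac{(i\tau(k_2/r))^j}{j!}.$$
This function is bounded. It equals 1 for $|k_1|\le r$ and 0 for $|k_1|\ge2r$, and $|\bar\partial\chi|\le Cr^{-1}(k_2/r)^M$.

For a vector $p$ write $p^\perp=(-\bar p_2,\bar p_1)^T$. In the left quadrant, outside $|z|<\rho$, define
$$f^\sharp=\frac{f(\bar k)^\perp}{1+(\lambda-k)^2}\quad(k_2\le\rho),\qquad f^\sharp=\frac{f(k)^\perp}{|f(k)|^2}\quad(k_2\ge2\rho),$$
and take a smooth convex combination in between. Then $\det[f,f^\sharp]=1$, and $f^\sharp$ is bounded together with its gradient. It is holomorphic for $k_2<\rho$ and orthogonal to $f$ on $\mathbb R_-$. Define $g^\sharp$ likewise in the right quadrant, with $\det[g^\sharp,g]=1$.

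For $|z|\ge\rho$ put $G_{\rm out}=\tilde Fe^{-i\theta\sigma_3}D$, where
$$\tilde F=\begin{cases}\big[\alpha f,\ \ \chi\beta g+(1-\chi)B_0f^\sharp/\alpha\big],&k_1\le0,\\[2pt] \big[\chi\alpha f+(1-\chi)B_0g^\sharp/\beta,\ \ \beta g\big],&k_1\ge0.\end{cases}$$
This matrix has no cuts, equals $F$ for $|k_1|\le r$, and has determinant $B_0$. By (12) it is unitary for real $k$ with $|k|\ge2r$. Since it grows at most like a power of $1/|k|$,
$$\int_{\mathbb R}\log\|\tilde F\|\,dk\le Cr\log(1/r)\le C\varepsilon^\gamma . \tag{23}$$

The matrix $\tilde F^{-1}\bar\partial\tilde F$ is a multiple of $e_{12}$ for $k_1<0$ and of $e_{21}$ for $k_1>0$. It is $O(r^{-K}(k_2/r)^M)$, with $K$ independent of $M$. On its support $|k_1|\ge r$, and either $|k_1|\le2r$ or $k_2\ge\rho$.

Conjugation by $e^{-i\theta\sigma_3}D$ multiplies its nonzero entry by a factor of modulus at most
$$C\exp\big(-8t|k_1|k_2+C(x+n)k_2\big)\le Ce^{-4t|k_1|k_2}, \tag{24}$$
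where we used (22). On the support we have $(k_2/r)^Me^{-2t|k_1|k_2}\le C(tr^2)^{-M}$ and $e^{-2t|k_1|k_2}\le Ce^{-|k|}$. Taking $M$ large, we obtain
$$\|G_{\rm out}^{-1}\bar\partial G_{\rm out}\|\le C\varepsilon^2e^{-|k|}. \tag{25}$$

On $\mathcal A$ the matrix $F^{-1}\tilde F-I$ is bounded, has the same triangular form, and vanishes for $|k_1|\le r$. So (21) and (24) give $G_{\rm out}^{-1}G_{\rm in}=I+O(\varepsilon)$ there. The $\bar\partial$ derivative of this ratio is $O(\varepsilon^2)$ by (25).

Let $\chi_1$ be a fixed cutoff equal to 1 near the inner circle of $\mathcal A$ and to 0 near the outer circle. Let $G=G_{\rm in}$ for $|z|\le\rho$, let $G=G_{\rm out}$ for $|z|\ge2\rho$, and let
$$G=G_{\rm out}\exp\big(\chi_1\log(G_{\rm out}^{-1}G_{\rm in})\big)\quad\text{on }\mathcal A .$$
Then $\det G=bB_0$, and $G^{-1}\bar\partial G=O(\varepsilon)$ on $\mathcal A$. The matrix $G$ is holomorphic near $i$ and near each $i\eta_j$. By (6), $\ker G(i\eta_j)=\mathbb C(1,\tau_j)^T$ with
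$$\tau_j=c_je^{2\eta_jx-4i\eta_j^2t}\,B(i\eta_j)^2\,b(i\eta_j)^{\pm1}, \tag{26}$$
where the upper sign corresponds to $n_*=n$.

Let $P$ be the dressing matrix for the $N+1$ points $i,i\eta_1,\dots,i\eta_N$ that has the same kernels as $G$. Then $GP^{-1}$ is regular at these points and has determinant 1. We have $\|P\|\le1$ and $\|P^{-1}\|\le|bB_0|^{-1}$. The latter is $O(1)$ on $\mathcal A$ and $O(1/r)$ for $|k_1|\ge r$. Hence the traceless matrix $\Omega=PG^{-1}(\bar\partial G)P^{-1}$ satisfies $\|\Omega\|\le C\varepsilon e^{-|k|}$.

Extend $\Omega$ to the lower half-plane by $\Omega(\bar k)=\sigma_2\overline{\Omega(k)}\sigma_2$. The equation
$$R(k)=I+\frac1\pi\iint_{\mathbb C}\frac{R(s)\Omega(s)}{k-s}\,dA(s)$$
is a contraction on bounded continuous matrices. Its solution satisfies $\bar\partial R=R\Omega$ and $R=I+O(\varepsilon/(1+|k|))$. By Liouville's theorem $\det R=1$. By uniqueness $R(\bar k)=\sigma_2\overline{R(k)}\sigma_2$, so $R$ is unitary on $\mathbb R$.

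Now put $E=\Phi GP^{-1}R^{-1}$. This matrix is holomorphic for $k_2>0$ and has determinant 1. It grows at most like a power at $k=0$, and $\|E\|=\|\tilde F\|$ on $\mathbb R$.

For fixed $x,t$ it is bounded at infinity by Lemma 1. Indeed, for large $k$ the vector $f^\sharp$ is a bounded combination of $f$ and $g$, and $|e^{2i\theta}|\le1$ for $k_1\le-r$. The same argument applies to $g^\sharp$, since $|e^{-2i\theta}|\le1$ for $k_1\ge r$.

Lemma 1 also gives $E(iy)=I+O(y^{-1}\log y)$ and
$$y\big(E_{12}+\overline{E_{21}}\big)(iy)=u+2i(P_1)_{12}+O(\varepsilon)+o(1),\qquad y\to\infty .$$
Lemma 2, (23), (21) and the Lipschitz property of $U$ now yield
$$u(x,t)=U(\kappa_{n_*},\tau_1,\dots,\tau_N)+O(\varepsilon^\gamma), \tag{27}$$
where the first argument of $U$ belongs to the point $i$.

It remains to separate the solitons in (27). By (13), the terms of the sum in (11) with index different from $n_*$ total $O(\varepsilon^2)$.

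Suppose first that $x\le\frac12\log t$. Then $n=n_*=0$, $B=1$ and $\kappa_0=O(t^{-1/2})$. The whole sum in (11) is $O(t^{-1/2})$, and we may replace $\kappa_0$ by 0 in (27). The dressing matrix then becomes $P'\operatorname{diag}(b,1)$, and by (26) $P'$ is the matrix defining (7). Thus $u=v+O(\varepsilon^\gamma)$.

Suppose next that $x\ge\frac12\log t$. By (14) and (26), $|\tau_j|\ge ce^{2\eta_jx-Cn}\ge c'e^{\eta_jx}$. So we may replace every $\tau_j$ by $\infty$, with error $O(t^{-\eta/2})=O(\varepsilon^\eta)$. For the same reason $v=O(\varepsilon^\eta)$. The dressing matrix becomes $P'\operatorname{diag}(1,B_0)$, where $P'$ is a single factor with kernel $\mathbb C(1,-e^{S_{n_*}})^T$ at $i$. The one-point formula for $U$ gives exactly the term $n_*$ of (11). This proves the theorem for $x\ge0$.

For $x\le0$, apply this result to $u(-x,t)$. Its Jost vectors are $\sigma_1\overline{g(-\bar k)}$ and $\sigma_1\overline{f(-\bar k)}$. Hence $W(iy)$ is replaced by its conjugate, and (A) is preserved. By (5) and (6), $\alpha(k)$ is replaced by $\overline{\beta(-\bar k)}$, $A_+$ by $A_-$, and $c_j$ by $1/\bar c_j$. The substitution $P\mapsto\sigma_1\overline{P(-\bar k)}\sigma_1$ shows that $v$ is replaced by $v(-x,t)$. The theorem is proved. ∎

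**6.** We conclude by showing which bound states occur. Varying $u_0$ in (4) gives
$$\delta W=-\int\big(f_2g_2\,\delta u_0+f_1g_1\,\overline{\delta u_0}\big)dx, \tag{28}$$
where $f,g$ now denote the Jost solutions as functions of $x$.

Fix $q_\pm$, and measure perturbations by $\int e^{a|x|/2}|\delta u_0|\,dx$. *The data with $W(iy)\ne0$ for all $y\ge0$ form an open dense set.* It is open because $W$ depends continuously on $u_0$, uniformly in $y$, and tends to 1 as $y\to\infty$.

For density, note that $f$ is proportional to $g$ at a zero of $W$, so (28) is not identically zero there. A small perturbation therefore makes $W(i)\ne0$, and finitely many zeros remain. At each of them the real-linear map (28) is onto $\mathbb C$, unless $g_2^2\equiv e^{i\vartheta}\bar g_1^{\,2}$ for a real constant $\vartheta$. The asymptotics at $-\infty$ exclude this identity: for $y>1$ the moduli differ, and for $y<1$ the two sides oscillate with opposite frequencies.

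In a suitable finite-dimensional family of perturbations, the zeros thus form a submanifold of codimension 2 in the space of $y$ and the parameters. Its projection to the parameters has measure zero, which proves density. For all data in this open dense set $v=0$, and **$u(x,t)=O(t^{-\gamma/2})$ at each fixed $x$, for every $\gamma<1$.**

Symmetric data can retain standing solitons. Let $u_0=1+\delta u_1$, where $\delta>0$ is small and $u_1$ is real, even, smooth and compactly supported. Suppose that $\hat u_1(p)=\int u_1\cos px\,dx$ is nonzero at $p=0$ and $p=2$, and has only simple zeros $p_j$ in the unstable band $0<p<2$.

Here $W(iy)$ is real by the reflection symmetry. Also $W(0)=0$, because both Jost solutions are proportional to $(1,-i)^T$ at $k=0$. Formula (28) gives
$$W(iy)=-2\delta y\big[\hat u_1\big(2\sqrt{1-y^2}\big)+O(\delta)\big],\qquad 0\le y\le1.$$
For $y\ge1$ we have $W(iy)=2s(y-s)+O(\delta)$, where $s=\sqrt{y^2-1}$. By analyticity these expansions may be differentiated in $\arcsin y$ and in $s$, respectively. So (A) holds for small $\delta$.

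Each wave number $p_j$ missing from the perturbation thus leaves a standing soliton of amplitude $\sqrt{4-p_j^2}+O(\delta)$. There is one more, of amplitude slightly above 2, exactly when $\int u_1\,dx>0$. If $\hat u_1<0$ on $[0,2]$, the centre empties completely.

The error in (11) tends to zero when $x=o(t)$. On a ray with small fixed $x/t\neq0$ it is small but does not tend to zero, and there the elliptic formula of [3] is the appropriate one. The resonant case $W(i)=0$ and multiple zeros of $W(iy)$ with $y>0$ are not covered by the theorem.
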